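\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{folk}[prop]{Folklore}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\www}{\omega^{\omega^\omega}}

\begin{document}

\title{The complexity of ordinal height in automatic partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordinal height is the basic invariant of a well-founded partial order. For orders presented by finite automata on words, its possible values were described by Khoussainov and Minnes (2009). This paper determines how hard it is to find the height from the automata, both for words and for trees. We prove that the condition `the height is at least $\alpha$' is $\Pi^0_1$, uniformly in $\alpha<\www$, although its definition involves transfinitely many alternations of quantifiers. So the height is the limit of a computable non-increasing sequence of ordinals. Conversely, from any such sequence below $\omega^\omega$ one can construct a word-automatic order whose height is its limit, up to a finite summand. A similar result holds for trees. It follows that the Cantor normal form of the height is complete for level $\omega^\omega$ of the Ershov hierarchy in the case of words, and for level $\www$ in the case of trees.
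\end{abstract}

\maketitle

\section{Introduction}

Automatic structures form one of the central classes of finitely presented infinite structures. A structure is \emph{word-automatic} if its domain and relations are recognised by synchronous finite automata \cite{Hodgson,KN}. Using automata on finite trees instead, one obtains \emph{tree-automatic} structures; see \cite{BG}. In both cases first-order properties are decidable, uniformly in the automata. Much of the theory is therefore about properties that are not first-order. Among these, well-foundedness and its ordinal measure are of special interest because of their connection with program termination.

\begin{definition}
Let $P=(D,<)$ be a well-founded strict partial order. The \emph{rank} of $x\in D$ and the \emph{height} of $P$ are
\[
\rk(x)\ :=\ \sup\{\rk(y)+1\mid y<x\},
\qquad
\hgt(P)\ :=\ \sup\{\rk(x)+1\mid x\in D\}.
\]
\end{definition}

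The possible heights were studied by Delhomm\'e \cite{Del}, by Khoussainov and Minnes \cite{KM}, and by Huschenbett, Kartzow, Liu and Lohrey \cite{HKLL}:

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}\hline
\textbf{Well-founded structures} & \textbf{Heights}\\ \hline\hline
word-automatic linear or partial orders & all ordinals below $\omega^\omega$\\ \hline
tree-automatic linear or upwards linear orders & all ordinals below $\www$\\ \hline
word-automatic binary relations & unbounded in $\omega_1^{\mathrm{CK}}$\\ \hline
\end{tabular}
\end{center}

For word-automatic \emph{linear} orders the algorithmic side is also understood: Khoussainov, Rubin and Stephan \cite{KRS} compute the Cantor normal form of the height from the automata. The argument of \cite{KM} for partial orders gives no such algorithm. To our knowledge, the complexity of finding the height of an automatic partial order has remained open, for words as well as for trees.

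The definition alone gives only a hyperarithmetical bound, since unfolding `$\hgt(P)\geqslant\alpha$' costs a new alternation of quantifiers at each limit ordinal below $\alpha$. For computable orders, comparisons with $\omega,\omega^2,\omega^3,\ldots$ do climb through the whole arithmetical hierarchy; see \cite{AK}. Automata are known to permit similar behaviour. The isomorphism problem for well-founded order trees is Turing equivalent to true arithmetic in the word-automatic case \cite{KLL}, and reaches level $\omega^\omega$ of the hyperarithmetical hierarchy in the tree-automatic case \cite{HKLL}.

We are going to show that the height behaves differently, and to locate it exactly. For a fixed ordinal $\alpha$, the \emph{$\alpha$-threshold problem} asks whether a given automatic well-founded partial order $P$ satisfies $\hgt(P)\geqslant\alpha$. For finite $\alpha$ this is a first-order property, and hence decidable. The \emph{digit problem} asks, given $P$ and $\theta<\omega^\omega$, whether the coefficient of $\omega^\theta$ in the Cantor normal form of $\hgt(P)$ is odd. It will be measured in the Ershov hierarchy, which is recalled in Section~\ref{S:ershov}.

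\begin{theo}\label{Th:main}
For well-founded partial orders given by automata, the following holds. Completeness refers to many-one reductions.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\upshape
\begin{tabular}{|c|c|c|}\hline
\textbf{Problem} & \textbf{Word-automatic} & \textbf{Tree-automatic}\\ \hline\hline
$\alpha$-threshold & $\Pi^0_1$-complete for & $\Pi^0_1$-complete for\\[-3pt]
 & each $\alpha\in[\omega,\omega^\omega)$ & each $\alpha\in[\omega,\www)$\\ \hline
digit problem & complete $\omega^\omega$-c.e.\ set & complete $\www$-c.e.\ set\\ \hline
computing the height & Turing degree $\mathbf{0}'$ & Turing degree $\mathbf{0}'$\\ \hline
\end{tabular}
\end{center}
\end{theo}

The upper and lower bounds both come from stronger statements. On the one hand, the height can be computably approximated from above (Corollary~\ref{C:usc}). On the other hand, \emph{every} computable approximation from above can be built into an automatic order, with a small additive error (Theorems~\ref{Th:words} and~\ref{Th:trees}). We also prove that the elements of rank at least $\alpha$ always form a regular set. For trees we need to know that all heights are below $\www$. In \cite{HKLL} this was obtained for upwards linear orders only, so we include a proof.

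The upper bound combines three ingredients. The first is Delhomm\'e's method \cite{Del} of cutting trees along the boundary of a parameter. As shown in \cite{HKLL}, this method alone does not control ranks in partial orders. We supplement it with a Ramsey theorem for well-founded trees, of the kind proved by Causey and Doebele \cite{CD}. Together they replace each existential quantifier in the definition of height by a finite disjunction. The third ingredient is the principle that an effective transfinite induction stays within $\Pi^0_1$ if its only infinite branching is universal. It was used for infinitary sequent calculi in \cite[Proposition~5.14]{KS} and \cite[Section~6]{KPS}.

Section~\ref{S:prelim} fixes notation for automata, ordinals and approximations. Section~\ref{S:ramsey} proves the Ramsey theorem in the form we need. The two constructions behind the lower bounds occupy Section~\ref{S:lower}, and the upper bound is established in Section~\ref{S:upper}. Theorem~\ref{Th:main} is derived in Section~\ref{S:exact}.

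\section{Preliminaries}\label{S:prelim}

\subsection{Automatic orders}

Let $\Sigma$ be a finite alphabet containing a blank symbol $\square$. By a \emph{tree} we mean a map $t:\{0,1\}^*\to\Sigma$ whose \emph{support} $\{u\mid t(u)\neq\square\}$ is finite. This differs from the usual definition only by padding. The everywhere blank tree is also denoted by $\square$. The subtree $t|u$ is given by $(t|u)(v):=t(uv)$. \emph{Words} are trees whose support lies in $0^*$. A pair of trees is viewed as a tree over $\Sigma^2$, with blank $(\square,\square)$.

An \emph{automaton} consists of a finite set $Q$, a state $q_0\in Q$ and a function $\tr:\Sigma\times Q^2\to Q$ with $\tr(\square,q_0,q_0)=q_0$. We identify it with the map $c$ from trees to $Q$ given by
\[
c(\square)=q_0,\qquad c(t)=\tr\bigl(t(\varepsilon),\,c(t|0),\,c(t|1)\bigr).
\]
Sets of the form $c^{-1}[F]$, where $F\subseteq Q$, are called \emph{regular}.

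\begin{folk}[see \cite{TW}]\label{F:mso}
A relation on trees is regular if and only if it is definable in the weak monadic second-order logic of the binary tree. The translations are effective, and emptiness of regular sets is decidable.
\end{folk}

A partial order $(D,<)$ is \emph{tree-automatic} if $D$ and $<$ are regular, and \emph{word-automatic} if, in addition, $D$ consists of words. It is decidable whether given automata present a well-founded partial order \cite{HKLL,BGLZ}. So the admissible inputs of our problems form a computable set.

\subsection{Ordinals and ranks}

Ordinals below $\www$ are represented by their Cantor normal forms, which makes their ordering and arithmetic computable. Denote by $\ds(\alpha)$ the set of all non-empty finite strictly decreasing sequences of ordinals below $\alpha$. We write $\sigma\sqsubseteq\tau$ if $\sigma$ is an initial part of $\tau$, and $\sigma\sqsubset\tau$ if it is a proper one. A map $f$ from $\ds(\alpha)$ to a partial order is \emph{descending} if $\sigma\sqsubset\tau$ implies $f(\tau)<f(\sigma)$.

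\begin{folk}\label{F:rank}
Let $P=(D,<)$ be a well-founded partial order.
\begin{enumerate}[i.]
\item $\hgt(P)\geqslant\alpha$ if and only if there is a descending map from $\ds(\alpha)$ to $D$. Likewise, $\rk(x)\geqslant\alpha$ if and only if there is such a map with all values below $x$.
\item Every ordinal below $\hgt(P)$ is the rank of some element.
\item If $T$ is the suborder on $\{x\mid\rk(x)\geqslant\gamma\}$, then $\hgt(P)\leqslant\gamma+\hgt(T)$.
\end{enumerate}
\end{folk}

Each item follows by a routine transfinite induction.

\subsection{The Ershov hierarchy}\label{S:ershov}

Let $\Lambda\leqslant\www$. A set $S\subseteq\omega$ is \emph{$\Lambda$-c.e.}\ if there are computable functions $a:\omega^2\to\{0,1\}$ and $o:\omega^2\to\Lambda$ such that for all $x$ and $n$:
\begin{itemize}
\item $o(x,n+1)\leqslant o(x,n)$, with strict inequality whenever $a(x,n+1)\neq a(x,n)$;
\item $x\in S$ if and only if $\lim_n a(x,n)=1$.
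\end{itemize}
These classes go back to Ershov \cite{Ershov}; see also \cite{DG}. They are closed under many-one reductions. If $\Lambda$ is a limit ordinal and $\alpha<\Lambda$, then some $\Lambda$-c.e.\ set is not $\alpha$-c.e. The $\omega$-c.e.\ sets are exactly those truth-table reducible to the halting problem.

\section{Properties of ordinal colourings}\label{S:ramsey}

In this section we show that any finite colouring of comparable pairs in $\ds(\alpha)$ can be reduced to a finite pattern. For powers of $\omega$, results of this kind are due to Causey and Doebele \cite{CD}. We need a version for arbitrary $\alpha<\www$ that is compatible with passing to smaller ordinals, and so we give a full proof.

Write $\alpha=\omega^{\delta_1}+\dots+\omega^{\delta_m}$ with $\delta_1\geqslant\dots\geqslant\delta_m$. This splits the ordinals below $\alpha$ into $m$ consecutive intervals, which we call the \emph{segments} of $\alpha$. The $i$-th segment has order type $\omega^{\delta_i}$, and $\delta_i$ is its \emph{exponent}. For $\beta<\alpha$, let $\seg_\alpha(\beta)\in\{1,\ldots,m\}$ be the number of the segment containing $\beta$.

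For $\xi<\beta$, let $\Delta(\beta,\xi)$ be the greatest $\theta$ such that $\omega^\theta$ has different coefficients in $\beta$ and $\xi$. If both ordinals lie in the $i$-th segment of $\alpha$, then $\Delta(\beta,\xi)<\delta_i$.

\begin{definition}
For $\xi\leqslant\beta<\alpha$, the \emph{type} of $(\beta,\xi)$ in $\alpha$ is
\[
\tp_\alpha(\beta,\xi)\ :=\ (i,j,l),
\]
where $i=\seg_\alpha(\beta)$, $j=\seg_\alpha(\xi)$, and
\[
l=\begin{cases}
\seg_{\delta_i}(\Delta(\beta,\xi)) & \text{if $i=j$ and $\xi<\beta$},\\
0 & \text{otherwise}.
\end{cases}
\]
The finite set of all types occurring in $\alpha$ is denoted by $\Tp_\alpha$. A map from $\Tp_\alpha$ to a finite set is an \emph{$\alpha$-pattern}.
\end{definition}

The types $(i,i,0)$ are called \emph{diagonal}; they are those of pairs $(\beta,\beta)$. When $\seg_\alpha$ or $\tp_\alpha$ is applied to sequences from $\ds(\alpha)$, we mean its value on their last terms.

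\begin{lemm}\label{L:restrict}
Let $\xi'\leqslant\xi<\beta<\alpha$. For fixed $\alpha$ and $\beta$:
\begin{enumerate}[i.]
\item $\tp_\alpha(\xi,\xi')$ depends only on $\tp_\beta(\xi,\xi')$;
\item $\tp_\alpha(\beta,\xi)$ depends only on $\seg_\beta(\xi)$.
\end{enumerate}
For $\alpha<\www$, both dependencies are computable from $\alpha$ and $\beta$.
\end{lemm}

\begin{proof}
If $\seg_\alpha(\beta)=i$, then the normal form of $\beta$ is $\omega^{\delta_1}+\dots+\omega^{\delta_{i-1}}$ followed by terms smaller than $\omega^{\delta_i}$. Hence each segment of $\beta$ lies within one segment of $\alpha$, and their respective exponents satisfy $\delta'\leqslant\delta$. For the same reason, each segment of $\delta'$ lies within one segment of $\delta$. This proves (i) when $\xi$ and $\xi'$ lie in the same segment of $\beta$.

If they lie in different segments, then $\Delta(\xi,\xi')$ is the exponent of the segment of $\beta$ containing $\xi'$. Similarly, $\Delta(\beta,\xi)$ is the exponent of the segment of $\beta$ containing $\xi$. The remaining claims follow.
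\end{proof}

A \emph{colouring} of $\ds(\alpha)$ is a map $d$ from the pairs $\sigma\sqsubseteq\tau$ to a finite set. Note that diagonal pairs are included. Call $\pi:\ds(\alpha)\to\ds(\alpha)$ a \emph{thinning} if it preserves $\sqsubset$ and satisfies $\tp_\alpha(\pi\sigma,\pi\tau)=\tp_\alpha(\sigma,\tau)$ for all $\sigma\sqsubseteq\tau$. It need not be injective.

\begin{prop}\label{P:ramsey}
Let $\alpha<\www$. For every colouring $d$ of $\ds(\alpha)$ there are a thinning $\pi$ and an $\alpha$-pattern $\chi$ such that
\[
d(\pi\sigma,\pi\tau)\ =\ \chi(\tp_\alpha(\sigma,\tau))\qquad\text{for all }\sigma\sqsubseteq\tau.
\]
\end{prop}

\begin{proof}
We use induction on $\alpha$. The cases $\alpha\leqslant1$ are trivial. Increasing maps on ordinals are applied to sequences termwise.

\emph{Case 1:} $\alpha$ has $m\geqslant2$ segments. Write $\alpha=\alpha_0+\omega^\delta$, where $\omega^\delta$ is the last term, and identify the last segment with $\omega^\delta$. The elements of $\ds(\alpha)$ are then the non-empty concatenations $\sigma\rho$, where $\sigma$ is empty or in $\ds(\omega^\delta)$, and $\rho$ is empty or in $\ds(\alpha_0)$.

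For each $\sigma\in\ds(\omega^\delta)$, colour a pair $\rho\sqsubseteq\rho'$ in $\ds(\alpha_0)$ by $d(\sigma\rho,\sigma\rho')$ together with the finite list of all $d(\sigma',\sigma\rho')$ for non-empty $\sigma'\sqsubseteq\sigma$. The induction hypothesis yields a thinning $\pi_\sigma$ of $\ds(\alpha_0)$, a pattern $\chi_\sigma$ and functions $\eta_{\sigma',\sigma}$ on $\{1,\ldots,m-1\}$ such that
\begin{align*}
d(\sigma\,\pi_\sigma(\rho),\,\sigma\,\pi_\sigma(\rho'))&=\chi_\sigma(\tp_{\alpha_0}(\rho,\rho')),\\
d(\sigma',\,\sigma\,\pi_\sigma(\rho))&=\eta_{\sigma',\sigma}(\seg_{\alpha_0}(\rho)).
\end{align*}
Next, colour a pair $\sigma'\sqsubseteq\sigma$ in $\ds(\omega^\delta)$ by the triple $(d(\sigma',\sigma),\chi_\sigma,\eta_{\sigma',\sigma})$. There are finitely many such triples. Let $\pi'$ be a thinning of $\ds(\omega^\delta)$ given for this colouring by the induction hypothesis.

We now reserve an ordinal with which to close any $\sigma$, including the empty one. If $\delta=0$, let $h$ be the identity and put $\sigma^\circ:=(0)$. Otherwise write $\delta=\delta'+\omega^e$, where $\omega^e$ is the last term. Put $h(\xi):=\omega^{\delta'}+\xi$, and let $\sigma^\circ$ be $h(\sigma)$ followed by $0$. The map $h$ sends $\omega^\delta$ into itself. It adds one to the coefficient of $\omega^{\delta'}$ when $\xi<\omega^{\delta'+1}$, and fixes all other $\xi$. So it is increasing and preserves $\Delta$. Moreover, $\Delta(h(\xi),0)$ always lies in the last segment of $\delta$. Thus, whether or not $\delta=0$, all pairs $(h(\sigma'),\sigma^\circ)$ with non-empty $\sigma'\sqsubseteq\sigma$ are comparable and have one and the same type in $\omega^\delta$.

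For non-empty $\sigma$ put $\pi(\sigma):=\pi'(h(\sigma))$. For non-empty $\rho$ and arbitrary $\sigma$ put
\[
\pi(\sigma\rho)\ :=\ \nu\,\pi_\nu(\rho),\qquad\text{where }\nu=\pi'(\sigma^\circ).
\]
This is a thinning. On pairs inside the last segment, the resulting colour depends only on the type, by the choice of $\pi'$. On pairs $\sigma\rho\sqsubseteq\sigma\rho'$ it is given by $\chi_\nu$, which is independent of $\sigma$ because $\omega^\delta$ has only one diagonal type. On pairs $\sigma'\sqsubset\sigma\rho$ it is given by $\eta_{\pi'(h(\sigma')),\nu}$, which is independent of $\sigma'$ and $\sigma$ by the previous paragraph.

\emph{Case 2:} $\alpha=\omega^\delta$ with $\delta>0$. Let $\delta$ have $r$ segments, and again write $\delta=\delta'+\omega^e$. Then $\alpha$ is the supremum of the smaller ordinals
\[
\alpha_n\ :=\ \begin{cases}
\omega^{\delta'}\cdot n & \text{if } e=0,\\
\omega^{\delta'+\omega^{e-1}\cdot n} & \text{if } e>0.
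\end{cases}
\]
Fix $n\geqslant2$, and take $N$ sufficiently large in terms of $n$, $r$ and the number of colours. Apply the induction hypothesis to the restriction of $d$ to $\ds(\alpha_N)$, obtaining $\pi'$ and $\chi'$. By Lemma~\ref{L:restrict}, $\pi'$ preserves $\tp_\alpha$. We claim that there is an increasing $h:\alpha_n\to\alpha_N$ which preserves $\tp_\alpha$ and for which $\chi'(\tp_{\alpha_N}(h\beta,h\xi))$ depends only on $\tp_\alpha(\beta,\xi)$.

Suppose that $e=0$. Then $\alpha_N$ has $N$ segments, each with exponent $\delta'$. By the finite Ramsey theorem there are $i_1<\dots<i_n$ such that $\chi'(i_a,i_b,0)$ is the same for all $a>b$, and $\chi'(i_a,i_a,l)$ is independent of $a$ for each $l<r$. Let $h$ map the $a$-th segment of $\alpha_n$ isomorphically onto the $i_a$-th segment of $\alpha_N$. Pairs from different segments have type $(1,1,r)$ in $\alpha$, and pairs of type $(i,i,l)$ have type $(1,1,l)$ in $\alpha$. So $h$ is as required.

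Suppose that $e>0$. Then the exponent of $\alpha_N$ consists of the $r-1$ segments of $\delta'$ and $N$ further segments of order type $\omega^{e-1}$. Choose $n$ of the latter whose numbers $l$ have the same value of $\chi'(1,1,l)$. Let $\iota$ be the order isomorphism from $\delta'+\omega^{e-1}\cdot n$ onto the union of $\delta'$ and the chosen segments. Let $h$ replace each exponent $\theta$ in a normal form by $\iota(\theta)$. Since $\Delta(h\beta,h\xi)=\iota(\Delta(\beta,\xi))$, this $h$ is as required.

So $\pi_n:=\pi'\circ h$ maps $\ds(\alpha_n)$ into $\ds(\alpha)$, preserves $\sqsubset$ and $\tp_\alpha$, and has its colours described by an $\alpha$-pattern. Some pattern $\chi$ occurs for all $n$ in an infinite set $I$. Put $\pi(\sigma):=\pi_n(\sigma)$, where $n\in I$ is least such that the first term of $\sigma$ is below $\alpha_n$. Comparable sequences have the same first term, so $\pi$ and $\chi$ satisfy the proposition.
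\end{proof}

\section{Lower bound arguments}\label{S:lower}

Throughout this section, $g$ is a computable non-increasing sequence of ordinals, given by an index, and $\gamma:=\lim_n g(n)$. We shall prove the following two theorems.

\begin{theo}\label{Th:words}
Given $g$ with $g(0)<\omega^\omega$, one can effectively construct a word-automatic well-founded partial order $P$ such that
\[
\gamma\ <\ \hgt(P)\ <\ \gamma+\omega.
\]
\end{theo}

\begin{theo}\label{Th:trees}
Given $k\in\omega$ and $g$ with $g(0)\leqslant\omega^{\omega^{k+1}}$, one can effectively construct a tree-automatic well-founded partial order $P$ such that
\[
\gamma\ \leqslant\ \hgt(P)\ \leqslant\ \gamma+\omega^{\omega^k}.
\]
\end{theo}

Here is the intuition. An element of $P$ carries many copies of a machine that lists the values of $g$. Next to each copy it carries an upper bound on its own rank, and this bound must respect the value being shown by the machine. Along a sufficiently high part of the order, some copy is forced to run until it shows $\gamma$. At that point the rank has dropped to about $\gamma$. The obstacle is that the step relation of a machine is regular, while its transitive closure in general is not. We deal with this first.

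\subsection{Boards}

From an index of $g$ construct a deterministic Turing machine $M$ which, started on the blank tape, runs forever and enters a distinguished non-initial state $q_*$ infinitely often. On the $n$-th entry, certain designated tracks hold a code of $g(n)$. The tape and the codes will be specified separately for words and for trees. A configuration \emph{displays} $\beta$ if its state is $q_*$ and the designated tracks hold the code of $\beta$. We use two properties of the run:
\begin{enumerate}[(M1)]
\item every ordinal displayed during the run is at least $\gamma$;
\item for some $t_0\geqslant1$, the configuration reached after $t_0$ steps displays $\gamma$.
\end{enumerate}
The number $t_0$ appears only in the proofs, not in the constructions. The partial function taking a configuration to its successor is denoted by $\nxt$.

\begin{definition}
A \emph{board} $A$ consists of finitely many pairwise disjoint non-empty finite intervals of $\omega$, called \emph{blocks}, and a configuration $A(p)$ for each number $p$ in a block. These numbers are the \emph{cells} of $A$. At least one block must carry only initial configurations. For boards $A$ and $B$ we write:
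\begin{itemize}
\item $B\trianglelefteq A$ if every block of $A$ is a block of $B$, with the same configurations;
\item $B\vartriangleleft A$ if every block of $A$ contains two distinct blocks $I'$ and $I''$ of $B$ such that $B(p)=A(p)$ for $p\in I'$, and $B(p)=\nxt(A(p))$ for $p\in I''$.
\end{itemize}
The least size of a block of $A$ is denoted by $\|A\|$.
\end{definition}

\begin{lemm}\label{L:boards}
\leavevmode
\begin{enumerate}[i.]
\item The relations $\trianglelefteq$ and $\vartriangleleft$ are transitive, and their composition in either order is contained in $\vartriangleleft$. Moreover, $B\trianglelefteq A$ implies $\|B\|\leqslant\|A\|$, and $B\vartriangleleft A$ implies $\|B\|<\|A\|$.
\item If $A_0\vartriangleright A_1\vartriangleright\dots\vartriangleright A_{t_0}$, then some cell of $A_{t_0}$ displays $\gamma$.
\item Let $\kappa$ be an initial configuration for which $\nxt^n(\kappa)$ is defined. On any interval of $2^n$ cells there is a chain $A_0\vartriangleright\dots\vartriangleright A_n$ that uses only the configurations $\nxt^i(\kappa)$ with $i\leqslant n$.
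\end{enumerate}
\end{lemm}

\begin{proof}
(i) Let $C\vartriangleleft B\vartriangleleft A$, and let $I$ be a block of $A$. It contains a block $I'$ of $B$ on which $B$ agrees with $A$. The two blocks of $C$ provided for $I'$ then serve for $I$ as well, so $C\vartriangleleft A$. The other assertions are immediate.

(ii) Start with a block of $A_0$ carrying only initial configurations, and at each step pass to the sub-block $I''$. Every cell of the resulting block of $A_t$ holds the $t$-th successor of an initial configuration. Now apply (M2).

(iii) Identify the cells with the binary strings of length $n$, in lexicographic order. For each string $v$ of length $t$, let the extensions of $v$ form a block of $A_t$. Let this block carry $\nxt^i(\kappa)$, where $i$ is the number of ones in $v$.
\end{proof}

The chains constructed in (iii) will be called \emph{standard}.

\subsection{The construction for words}

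Fix $k$ with $g(0)<\omega^{k+1}$. The tape of $M$ is one-way infinite, and $\omega^kb_k+\dots+b_0$ is coded by writing $b_k,\ldots,b_0$ in unary on separate tracks, starting at the left end. Each configuration has a \emph{width} $w\geqslant1$ and describes the first $w$ squares, one of which holds the head. There is one initial configuration of each width. The function $\nxt$ preserves width, and is undefined if the head would leave these squares.

\begin{definition}
An element $x$ of $P$ consists of the following data:
\begin{itemize}
\item cells $0,\ldots,n-1$, for some $n\geqslant1$, each having a width $w\geqslant1$ and \emph{counters} $c_0,\ldots,c_k\in\{0,\ldots,w\}\cup\{\infty\}$;
\item boards $A_0,\ldots,A_k$, whose cells are among those of $x$, and whose configurations have the widths of their cells.
\end{itemize}
These data must satisfy one condition:
\begin{enumerate}
\item[(C)] if $A_j(p)$ displays $\beta$, then the counters $c_j,\ldots,c_k$ of the cell $p$ are finite, and $\omega^kc_k+\dots+\omega^jc_j\leqslant\beta$.
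\end{enumerate}
For $j\leqslant k$, write $y<_jx$ if:
\begin{itemize}
\item every cell of $x$ is a cell of $y$, with the same width;
\item for each $i>j$ we have $A_i(y)\trianglelefteq A_i(x)$, and $c_i(y)\leqslant c_i(x)$ in every cell of $x$;
\item $A_j(y)\vartriangleleft A_j(x)$, and $c_j(y)<c_j(x)$ in every cell of $x$ where $c_j(x)$ is finite.
\end{itemize}
Finally, $y<x$ means that $y<_jx$ for some $j$.
\end{definition}

By Lemma~\ref{L:boards}(i), $z<_iy<_jx$ implies $z<_{\max(i,j)}x$. Also, $y<x$ implies that the tuple $(\|A_k\|,\ldots,\|A_0\|)$ is lexicographically smaller for $y$ than for $x$. Hence $P$ is a well-founded strict partial order.

Encode an element by writing its cells one after another, using $w$ positions for a cell of width $w$. Separate tracks hold the cell boundaries, the counters in unary (with a special symbol for $\infty$), and the configurations and block boundaries of each board. Corresponding cells of comparable elements occupy the same positions. So every clause of the definition is expressible in weak monadic second-order logic, and $P$ is word-automatic, effectively in $g$.

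\begin{lemm}\label{L:counter}
If the counters $c_j,\ldots,c_k$ of some cell of $x$ are finite, then
\[
\rk(x)\ <\ \omega^kc_k+\dots+\omega^{j+1}c_{j+1}+\omega^j(c_j+1).
\]
\end{lemm}

\begin{proof}
Fix the cell, and put
\[
\mu_j(x)\ :=\ \omega^kc_k+\dots+\omega^jc_j+\omega^{j-1}\|A_{j-1}\|+\dots+\|A_0\|.
\]
We show $\rk(x)\leqslant\mu_j(x)$ by induction on $x$, simultaneously for all $j$ satisfying the hypothesis. Let $y<_lx$ and $j':=\max(j,l)$. The counters $c_{j'},\ldots,c_k$ of our cell are finite in $y$. In passing from $\mu_j(x)$ to $\mu_{j'}(y)$, the coefficients of $\omega^i$ for $i>l$ do not increase, and that of $\omega^l$ decreases. Thus $\rk(y)\leqslant\mu_{j'}(y)<\mu_j(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:words}]
Let $T:=\{x\mid\rk(x)\geqslant\gamma\}$, and suppose that $T$ has arbitrarily long finite chains. By the finite Ramsey theorem, for some $j$ it has a chain
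\[
x_0>_jx_1>_j\dots>_jx_{t_0+1}.
\]
By Lemma~\ref{L:boards}(ii), some cell of $A_j(x_{t_0})$ displays $\gamma$. By (C), the counters of this cell in $x_{t_0}$ satisfy $\omega^kc_k+\dots+\omega^jc_j\leqslant\gamma$. In $x_{t_0+1}$ the counter $c_j$ is smaller, and the higher ones are not larger. Lemma~\ref{L:counter} gives $\rk(x_{t_0+1})<\gamma$, a contradiction. So $\hgt(T)$ is finite, and $\hgt(P)<\gamma+\omega$ by Folklore~\ref{F:rank}(iii).

For the other inequality, let $\beta=\omega^kb_k+\dots+b_0\leqslant\gamma$. Call a collection of cells and boards \emph{$\beta$-good} if:
\begin{itemize}
\item in every cell, $c_i\in\{b_i,\infty\}$ for all $i$;
\item each $A_j$ is a term of a standard chain, and is followed in it by exactly $b_j$ terms;
\item the counters $c_j,\ldots,c_k$ are finite in all cells of $A_j$.
\end{itemize}
By (M1), such data satisfy (C), and so form an element of $P$. A $\gamma$-good element exists. For each $j$, take $2^{b_j}$ cells of a sufficiently large common width, give them the counters $b_0,\ldots,b_k$, and place on them the first term of a standard chain.

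Let $x$ be $\beta$-good, and let $\beta'=\omega^kb'_k+\dots+b'_0<\beta$. Put $l:=\Delta(\beta,\beta')$, and modify $x$ as follows.
\begin{itemize}
\item Keep $A_j$ for $j>l$, and advance $A_l$ by $b_l-b'_l$ terms along its standard chain.
\item In the existing cells, replace each finite $c_l$ by $b'_l$, and set $c_i:=\infty$ for $i<l$.
\item For each $j<l$, append $2^{b'_j}$ new cells of a sufficiently large common width, with counters $b'_0,\ldots,b'_k$. Replace $A_j$ by the first term of a standard chain on these cells.
\end{itemize}
The result is a $\beta'$-good element $y<_lx$. By induction, $\beta$-good elements have rank at least $\beta$. Hence $\hgt(P)>\gamma$.
\end{proof}

\subsection{The construction for trees}

Put $\Theta:=\omega^{k+1}$ and $\Lambda:=\omega^\Theta$. To each $\theta=\omega^kn_k+\dots+n_0<\Theta$ assign the node
\[
u_\theta\ :=\ 0^{n_k}1\,\ldots\,0^{n_0}1.
\]
These nodes form an antichain. We have $\theta<\theta'$ if and only if $u_\theta$ has $1$ at the first position where it differs from $u_{\theta'}$. Code $\beta<\Lambda$ by marking, for each $\theta$, the nodes $u_\theta0^i$ with $i$ less than the coefficient of $\omega^\theta$ in $\beta$. Give $\Lambda$ itself a special code. The ordering of codes is regular; this is the familiar tree-automatic presentation of $\Lambda$, cf.\ \cite{Del}.

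The tape of $M$ is now the binary tree, and its head moves to a child or to the parent. Such a machine can compute $g(n)$ along the leftmost branch and then write its code, node by node, on the designated track. Configurations are trees, there is a single initial one, and $\nxt$ is regular. Since each cell will have a whole subtree to itself, widths are no longer needed, and a cell can store an arbitrary ordinal below $\Lambda$.

\begin{definition}
An element $x$ of $P$ consists of:
\begin{itemize}
\item a finite set $S(x)\subseteq\Theta$, and a board $A_\theta$ for each $\theta\in S(x)$;
\item a finite partial function from $\Theta\times\omega$ to $\Lambda$, whose values are called \emph{clocks}, defined at least at all $(\theta,p)$ such that $p$ is a cell of $A_\theta$.
\end{itemize}
These data must satisfy:
\begin{enumerate}
\item[(C$'$)] if $A_\theta(p)$ displays $\beta$, then the clock at $(\theta,p)$ is less than $\beta$.
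\end{enumerate}
Write $y<_\theta x$ if:
\begin{itemize}
\item every clock of $x$ is also defined in $y$, and is strictly smaller there;
\item $S(x)$ and $S(y)$ have the same members $\theta'>\theta$, and $A_{\theta'}(y)\trianglelefteq A_{\theta'}(x)$ for each of them;
\item $\theta\in S(x)\cap S(y)$ and $A_\theta(y)\vartriangleleft A_\theta(x)$.
\end{itemize}
Finally, $y<x$ means that $y<_\theta x$ for some $\theta$.
\end{definition}

As before, $z<_{\theta'}y<_\theta x$ implies $z<_{\max(\theta,\theta')}x$. Every non-minimal element has a board, and hence a clock. So $P$ is a well-founded strict partial order, and the rank of an element does not exceed any of its clocks.

Store the configuration and the clock of $(\theta,p)$ on two tracks of the subtree at $u_\theta0^p1$. Flags at the root of this subtree record whether the clock is defined, whether $p$ lies in a block, and whether it begins one. With this encoding all clauses are expressible in weak monadic second-order logic. So $P$ is tree-automatic, effectively in $k$ and $g$.

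\begin{proof}[Proof of Theorem~\ref{Th:trees}]
Call a board \emph{quiet} if none of its cells displays $\gamma$. For a quiet board $A$, let $v(A)$ be the greatest $t$ for which there is a chain $A\vartriangleright A_1\vartriangleright\dots\vartriangleright A_t$ of quiet boards. By Lemma~\ref{L:boards}(ii), $v(A)<t_0$. By Lemma~\ref{L:boards}(i), for quiet boards $B\trianglelefteq A$ implies $v(B)\leqslant v(A)$, and $B\vartriangleleft A$ implies $v(B)<v(A)$.

Let $T:=\{x\mid\rk(x)\geqslant\gamma\}$. All clocks of an element of $T$ are at least $\gamma$, so all its boards are quiet by (C$'$). Put $N:=t_0+1$, and assign to $x\in T$ the ordinal
\[
\sum_{\theta\in S(x)}N^\theta\cdot v(A_\theta(x)),
\]
where the sum is taken in decreasing order of $\theta$. This is a base $N$ expansion of an ordinal below $N^\Theta$. If $y<_\theta x$ in $T$, then the digits above $\theta$ do not increase from $x$ to $y$, and the digit at $\theta$ decreases. Therefore
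\[
\hgt(T)\ \leqslant\ N^{\Theta}\ =\ (N^\omega)^{\omega^k}\ =\ \omega^{\omega^k},
\]
and Folklore~\ref{F:rank}(iii) gives the required upper estimate.

For the lower estimate, let $\beta<\gamma$, and let $b_\theta$ be the coefficient of $\omega^\theta$ in $\beta$. Call $x$ \emph{$\beta$-good} if all its clocks equal $\beta$, the set $S(x)$ contains every $\theta$ with $b_\theta>0$, and each $A_\theta$ is a term of a standard chain followed by exactly $b_\theta$ terms. Such data clearly exist, and they satisfy (C$'$) by (M1).

Let $x$ be $\beta$-good, let $\beta'<\beta$ have coefficients $b'_\theta$, and put $\theta:=\Delta(\beta,\beta')$. Keep the boards above $\theta$, and advance $A_\theta$ by $b_\theta-b'_\theta$ terms. Discard the boards below $\theta$, and start a standard chain with $b'_{\theta'}$ steps at each $\theta'<\theta$ with $b'_{\theta'}>0$. Set all old clocks, and the clocks of all new cells, to $\beta'$. This gives a $\beta'$-good element $y<_\theta x$. By induction, $\beta$-good elements have rank at least $\beta$, and so $\hgt(P)\geqslant\gamma$.
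\end{proof}

\section{An upper bound argument}\label{S:upper}

Word-automatic orders are tree-automatic, so it is enough to treat the latter.

\begin{theo}\label{Th:upper}
For tree-automatic well-founded partial orders $P$ and ordinals $\alpha<\www$:
\begin{enumerate}[i.]
\item the set of pairs $(P,\alpha)$ with $\hgt(P)\geqslant\alpha$ belongs to $\Pi^0_1$;
\item each set $\{x\mid\rk(x)\geqslant\alpha\}$ is regular;
\item $\hgt(P)<\www$.
\end{enumerate}
\end{theo}

The relations between subtrees of comparable elements need not be transitive. For this reason the induction will run over arbitrary patterns of states, and not over partial orders.

Given $P=(D,<)$, construct an automaton $c$ on pairs of trees, with state set $Q$, and sets $F_D,F_<\subseteq Q$ such that
\[
c(t,t)\in F_D\iff t\in D,\qquad\quad c(t,t')\in F_<\iff t'<t.
\]
We may assume that there is a map $z:Q\to Q$ with
\[
c(\square,t)=z(c(t,t))\quad\text{for all trees }t.
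\]
Indeed, one can replace $c(t,t')$ by the pair $(c(t,t'),c(\square,t'))$ and put $z(p,q):=(q,q)$. From now on, all patterns take values in $Q$.

\begin{definition}
A map $f$ from $\ds(\beta)$ to trees \emph{realises} a $\beta$-pattern $\chi$ if
\[
c(f(\sigma),f(\tau))=\chi(\tp_\beta(\sigma,\tau))\quad\text{for all }\sigma\sqsubseteq\tau.
\]
Let $\Phi_\beta$ be the finite set of realisable $\beta$-patterns. If $\beta$ has $m$ segments and $\eta:\{1,\ldots,m\}\to Q$, let $X_\beta(\chi,\eta)$ be the set of trees $s$ for which some $f$ realising $\chi$ satisfies
\[
c(s,f(\sigma))=\eta(\seg_\beta(\sigma))\quad\text{for all }\sigma\in\ds(\beta).
\]
\end{definition}

We shall see that $X_\beta(\chi,\eta)$ is determined by $\Phi_\beta$, which involves no parameter. For a finite prefix-closed set $U\subseteq\{0,1\}^*$, let $\partial U$ be the set of prefix-minimal nodes outside $U$. In particular, $\partial\varnothing=\{\varepsilon\}$.

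\begin{definition}\label{D:Y}
Let $\Phi$ be any set of $\beta$-patterns. A tree $s$ belongs to $Y_\beta(\chi,\eta,\Phi)$ if there exist a finite prefix-closed set $U$ containing the support of $s$, maps $a_1,\ldots,a_m:U\to\Sigma$, and, for each $u\in U\cup\partial U$, a $\beta$-pattern $\chi_u$ and a map $\eta_u:\{1,\ldots,m\}\to Q$ such that:
\begin{enumerate}[(a)]
\item $\chi_\varepsilon=\chi$ and $\eta_\varepsilon=\eta$;
\item if $u\in\partial U$, then $\chi_u\in\Phi$ and $\eta_u(i)=z(\chi_u(i,i,0))$ for all $i$;
\item if $u\in U$, then for all $(i,j,l)\in\Tp_\beta$,
\begin{align*}
\chi_u(i,j,l)&=\tr\bigl((a_i(u),a_j(u)),\ \chi_{u0}(i,j,l),\ \chi_{u1}(i,j,l)\bigr),\\
\eta_u(i)&=\tr\bigl((s(u),a_i(u)),\ \eta_{u0}(i),\ \eta_{u1}(i)\bigr).
\end{align*}
\end{enumerate}
\end{definition}

By Folklore~\ref{F:mso}, $Y_\beta(\chi,\eta,\Phi)$ is regular, effectively in $c$, $\beta$, $\chi$, $\eta$ and $\Phi$. It is monotone in $\Phi$, and it depends on $\beta$ only through the set $\Tp_\beta$.

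\begin{lemm}\label{L:XY}
For every $\beta<\www$ we have $X_\beta(\chi,\eta)=Y_\beta(\chi,\eta,\Phi_\beta)$.
\end{lemm}

\begin{proof}
Let $s\in Y_\beta(\chi,\eta,\Phi_\beta)$, with data as in Definition~\ref{D:Y}. For each $u\in\partial U$ choose $f_u$ realising $\chi_u$. Let $f(\sigma)$ be the tree that agrees with $a_{\seg_\beta(\sigma)}$ on $U$ and has the subtree $f_u(\sigma)$ at each $u\in\partial U$. We claim that, for all $u\in U\cup\partial U$ and $\sigma\sqsubseteq\tau$,
\begin{equation}\label{E:local}
c\bigl(f(\sigma)|u,\,f(\tau)|u\bigr)=\chi_u(\tp_\beta(\sigma,\tau)),
\qquad
c\bigl(s|u,\,f(\tau)|u\bigr)=\eta_u(\seg_\beta(\tau)).
\end{equation}
For $u\in\partial U$ this follows from (b), since $s|u=\square$. By (c) it propagates towards the root. At the root it says that $s\in X_\beta(\chi,\eta)$.

Conversely, let $f$ witness $s\in X_\beta(\chi,\eta)$, and let $U$ be the prefix closure of the support of $s$. Colour $\sigma\sqsubseteq\tau$ by the restriction of $f(\tau)$ to $U$, together with both left-hand sides of~\eqref{E:local} for all $u\in U\cup\partial U$. There are finitely many colours. Take a thinning $\pi$ from Proposition~\ref{P:ramsey}, and replace $f$ by $f\circ\pi$. Since $\pi$ preserves types, the new $f$ is still a witness.

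Looking at diagonal pairs, we see that the restriction of $f(\tau)$ to $U$ and the states $c(s|u,f(\tau)|u)$ now depend only on $\seg_\beta(\tau)$. This defines the maps $a_i$ and $\eta_u$. The remaining component of the colouring defines patterns $\chi_u$, so that \eqref{E:local} holds. Every member of $\Tp_\beta$ is the type of some pair $\sigma\sqsubseteq\tau$. Hence (a), (c) and the equation in (b) follow from~\eqref{E:local}. Finally, $\chi_u$ is realised by $\sigma\mapsto f(\sigma)|u$, and so belongs to $\Phi_\beta$.
\end{proof}

\begin{prop}\label{P:ce}
The set of pairs $(\alpha,\chi)$, where $\alpha<\www$ and $\chi$ is a non-realisable $\alpha$-pattern, is computably enumerable, uniformly in $c$ and $z$.
\end{prop}

\begin{proof}
Let $\chi$ be an $\alpha$-pattern and $\beta<\alpha$. By Lemma~\ref{L:restrict}, the equations
\[
\chi^\beta(\tp_\beta(\xi,\xi')):=\chi(\tp_\alpha(\xi,\xi')),
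\qquad
\eta^\beta(\seg_\beta(\xi)):=\chi(\tp_\alpha(\beta,\xi))
\]
define $\chi^\beta$ and $\eta^\beta$ correctly and effectively. Call a set $\Phi$ of $\beta$-patterns \emph{sufficient for $(\alpha,\chi,\beta)$} if there is a tree
\[
s\in Y_\beta(\chi^\beta,\eta^\beta,\Phi)\quad\text{with}\quad c(s,s)=\chi(\tp_\alpha(\beta,\beta)).
\]
Sufficiency is decidable, and is preserved when $\Phi$ grows.

The sequences in $\ds(\alpha)$ that begin with $\beta$ are $(\beta)$ and its extensions by members of $\ds(\beta)$. Sequences with different first terms are incomparable. So $\chi$ can be realised separately for each first term, and Lemma~\ref{L:XY} yields
\begin{equation*}
\chi\in\Phi_\alpha\quad\Longleftrightarrow\quad
\text{$\Phi_\beta$ is sufficient for $(\alpha,\chi,\beta)$, for all $\beta<\alpha$.}
\tag{$\dag$}
\end{equation*}

Consider the following inference rules on pairs consisting of an ordinal and a pattern for it. Whenever $\beta<\alpha$ and $\Phi$ is not sufficient for $(\alpha,\chi,\beta)$, one may infer $(\alpha,\chi)$ from the premises $(\beta,\psi)$, where $\psi$ ranges over the $\beta$-patterns outside $\Phi$. Each rule has finitely many premises, possibly none, and the set of rules is decidable. Hence the derivable pairs form a computably enumerable set. We claim that they are exactly the non-realisable ones.

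If all premises of a rule are non-realisable, then $\Phi_\beta\subseteq\Phi$. So $\Phi_\beta$ is not sufficient either, and the conclusion is non-realisable by ($\dag$). For the converse, use induction on $\alpha$. If $\chi\notin\Phi_\alpha$, then by ($\dag$) there is $\beta<\alpha$ for which $\Phi_\beta$ is not sufficient. The premises of the rule with $\Phi=\Phi_\beta$ are derivable by the induction hypothesis, and therefore so is $(\alpha,\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:upper}]
Call a pattern \emph{descending} if it sends diagonal types into $F_D$, and all other types into $F_<$. Any map realising a descending pattern is a descending map into $P$. Conversely, let $f:\ds(\alpha)\to D$ be descending. Applying Proposition~\ref{P:ramsey} to the colouring $c(f(\sigma),f(\tau))$, we find that some $f\circ\pi$ realises a descending pattern.

By Folklore~\ref{F:rank}(i), it follows that $\hgt(P)<\alpha$ if and only if each of the finitely many descending $\alpha$-patterns is non-realisable. So (i) follows from Proposition~\ref{P:ce}.

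Adding $c(x,f(\tau))$ to the colouring and using Lemma~\ref{L:XY}, we get in the same way
\begin{equation}\label{E:level}
\{x\mid\rk(x)\geqslant\alpha\}\ =\ D\cap\bigcup_{\chi,\eta}Y_\alpha(\chi,\eta,\Phi_\alpha),
\end{equation}
where $\chi$ ranges over descending $\alpha$-patterns, and $\eta$ over maps with values in $F_<$. The union is finite, which proves (ii).

For (iii), put $\rho_e:=\omega^{\omega^e}$. In each $\rho_e$, diagonal pairs have type $(1,1,0)$, and all other pairs have type $(1,1,1)$. So every $\Phi_{\rho_e}$ can be viewed as a subset of $Q^2$. By restricting maps from $\ds(\rho_{e+1})$ to $\ds(\rho_e)$, we get $\Phi_{\rho_{e+1}}\subseteq\Phi_{\rho_e}$. Hence $\Phi_{\rho_{e+1}}=\Phi_{\rho_e}$ for some $e\leqslant|Q|^2$. The right-hand side of~\eqref{E:level} is then the same for $\alpha=\rho_e$ and for $\alpha=\rho_{e+1}$. Thus no element has rank $\rho_e$, and $\hgt(P)\leqslant\rho_e$ by Folklore~\ref{F:rank}(ii).
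\end{proof}

\begin{coro}\label{C:usc}
Given a tree-automatic well-founded partial order $P$, one can compute a non-increasing sequence of ordinals below $\www$ whose limit is $\hgt(P)$. If $P$ is word-automatic, the ordinals can be taken below $\omega^\omega$.
\end{coro}

\begin{proof}
By Theorem~\ref{Th:upper}(i) we can enumerate the ordinals $\alpha<\www$ with $\hgt(P)<\alpha+1$. By Theorem~\ref{Th:upper}(iii) there are some. Wait for the first one, and from then on output the least one seen so far. For word-automatic $P$ we have $\hgt(P)<\omega^\omega$ by \cite[Theorem~1.1]{KM}, so the enumeration may be restricted to $\alpha<\omega^\omega$.
\end{proof}

Transitivity played no role in Proposition~\ref{P:ce}. Thus the argument also applies to the maximal order type and the width of a tree-automatic well-quasi-order. These are the heights of the forests of its non-empty bad sequences and of its non-empty sequences of pairwise incomparable elements. For each of them, being at least a given $\alpha<\www$ is a $\Pi^0_1$ condition.

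\section{Exact complexity bounds}\label{S:exact}

It remains to put the two halves together.

\begin{proof}[Proof of Theorem~\ref{Th:main}]
\emph{Thresholds.} Membership in $\Pi^0_1$ is given by Theorem~\ref{Th:upper}(i). For hardness, take any Turing machine, and let $g(n)$ be $0$ if it halts within $n$ steps and $\alpha$ otherwise. If $\omega\leqslant\alpha<\omega^\omega$, apply Theorem~\ref{Th:words}. If $\omega^\omega\leqslant\alpha<\www$, choose $k$ with $\omega^{\omega^k}<\alpha\leqslant\omega^{\omega^{k+1}}$ and apply Theorem~\ref{Th:trees}. In both cases $\hgt(P)\geqslant\alpha$ if and only if the machine does not halt.

\emph{Turing degree.} By the case $\alpha=\omega$, the height function computes the halting problem. By Corollary~\ref{C:usc}, the halting problem computes the height function.

\emph{Digits.} Let $\Lambda$ be $\omega^\omega$ for words and $\www$ for trees. To see that the digit problem is $\Lambda$-c.e., take for $o$ the sequence from Corollary~\ref{C:usc}, and for $a$ the parity of the coefficient of $\omega^\theta$ in its current term.

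Now let $S$ be $\Lambda$-c.e.\ via $a$ and $o$, and let $x\in\omega$. For words put $\theta:=1$. For trees find $k$ with $o(x,0)<\omega^{\omega^{k+1}}$, and put $\theta:=\omega^k+1$. Define
\[
g(n)\ :=\ \omega^\theta\cdot\bigl(2\cdot o(x,n)+a(x,n)\bigr).
\]
This sequence is non-increasing, because $\xi<\beta$ implies $2\cdot\xi+1<2\cdot\beta$. Its first term is below $\omega^\omega$ for words and below $\omega^{\omega^{k+1}}$ for trees, since these ordinals are closed under addition and multiplication. The coefficient of $\omega^\theta$ in its limit $\gamma$ is odd if and only if $x\in S$.

Theorem~\ref{Th:words} or Theorem~\ref{Th:trees} gives, effectively in $x$, an order $P$ with $\gamma\leqslant\hgt(P)<\gamma+\omega^\theta$. So $\omega^\theta$ has the same coefficient in $\hgt(P)$ as in $\gamma$. Hence $x\mapsto(P,\theta)$ reduces $S$ to the digit problem.
\end{proof}

By the facts recalled in Section~\ref{S:ershov}, neither digit problem is truth-table reducible to the halting problem, and the one for trees is not many-one reducible to the one for words. Also, automata for the regular sets in Theorem~\ref{Th:upper}(ii) cannot be found effectively for any infinite $\alpha$, as that would decide the $(\alpha+1)$-threshold problem.

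For words the results amount to a characterisation. Call $\lambda$ the \emph{limit part} of $\lambda+n$, where $\lambda$ is zero or a limit ordinal and $n\in\omega$.

\begin{coro}
Let $F:\omega\to\omega^\omega$ take only zero and limit ordinals as values. The following are equivalent:
\begin{enumerate}[i.]
\item there is a computable sequence $(P_x)_{x\in\omega}$ of word-automatic well-founded partial orders such that $F(x)$ is the limit part of $\hgt(P_x)$;
\item $F(x)=\lim_n g(x,n)$ for some computable $g:\omega^2\to\omega^\omega$ that is non-increasing in $n$.
\end{enumerate}
\end{coro}

\begin{proof}
Taking the limit part is computable and monotone, so (i) implies (ii) by Corollary~\ref{C:usc}. The converse is Theorem~\ref{Th:words}.
\end{proof}

We do not know whether the error term $\omega^{\omega^k}$ in Theorem~\ref{Th:trees} can be made finite, which would give the same characterisation for trees. The bounds in Theorem~\ref{Th:main} do not depend on this.

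\end{document}
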